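# Spin-Resolved Cardy Formula for Conformal Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the high energy behavior of the one-point coefficients of bulk primaries in the presence of a conformal defect of any dimension and codimension. The formula holds separately in each representation of the rotation group, from scalars up to the typical spins, and its relative error vanishes at high energy. The typical spins are distributed as the singular values of a real Gaussian matrix. A second formula of the same accuracy covers generic spins proportional to the scaling dimension. Both are proved from stated properties of the fusion effective field theory, with explicit averaging windows. The known formula for conformal boundaries is the case of codimension one.

## I. Introduction and Summary

An impurity in a critical medium can be a wall, a sheet or a line. From far away, a compact impurity looks like a superposition of local operators, whose coefficients are the defect structure constants $C_{\mathcal O}$. A spherical wall sources only scalar primaries. A thinner impurity also sources operators with spin, and one would like to know how its strength is shared among them.

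For heavy operators such questions often have universal answers. The first example was Cardy's formula for the density of states of a two-dimensional conformal field theory (CFT) [1], which the thermal effective action extends to higher dimensions [2]. Diatlyk, Khanchandani, Popov and Wang [3] found the analogue for conformal boundaries. They described two nearby boundaries by an effective field theory (EFT) and expressed the averaged $C_{\mathcal O}^2$ of heavy primaries through the Casimir energy.

The closest work in higher codimension is by Kravchuk, Radcliffe and Sinha [4]. They constructed the fusion EFT for general defects and obtained the one-point density summed over spins. For line defects they also found its dependence on the Cartan charges. That density counts descendants together with primaries, and its logarithm is given up to $O(\log\Delta)$. Both [3] and [4] assume that a saddle point dominates an inverse Laplace transform. Tauberian theorems can remove such assumptions, and have been applied to cusped lines [5] and to modular invariant theories [6].

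In this work we isolate the primaries of dimension $\Delta$ in a given $SO(d)$ representation $\ell$, for a defect of any dimension $1\le p\le d-1$. Their density, weighted by $|C_{\mathcal O}|^2$, is

$$
B_\ell(\Delta)=\chi_\ell\,\frac{\dim_\ell}{\mathcal V}\,\frac{(2\tau)^{d/2}}{\sqrt{2\pi}\,\sigma}\left(\frac{2\pi}{s^2}\right)^{\frac{(p+1)(d-p-1)}{2}}\exp\left[S(\Delta)-\frac{\mathcal C_\ell}{2s^2}\right]. \tag{1}
$$

Here $S$ is the Legendre transform of the fusion free energy, and

$$
\tau=S'(\Delta),\qquad \sigma^2=\frac{(p+1)\Delta}{\tau},\qquad s=\frac{\sigma}{p+1}. \tag{2}
$$

The representation has dimension $\dim_\ell$ and Casimir $\mathcal C_\ell$. The constant $\mathcal V$ is the volume of a Grassmannian and $\chi_\ell\in\{0,1,2\}$ is a parity factor, both defined in Section II.

We prove (1) for each spin of order $\sigma\propto\Delta^{(p+2)/(2p+2)}$ or smaller, averaging only over $\Delta$. For generic spins of order $\Delta$ we prove the companion formula (17), averaged over $\Delta$ and $\ell$. Other ranges of spin are not treated. As in [3,4], the EFT itself is an assumption. We state exactly what we use from it, and verify this for the free scalar line in $d=4$, where the results are therefore unconditional.

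The main difficulty is to remove the descendants. The blocks are not known in closed form, and we need them when the defects almost touch. We control them through the Casimir equation of [7,8], using recursive estimates modeled on those of Harish-Chandra and Gangolli [9]. The inverse Laplace transform is replaced by a central limit theorem, an idea that goes back to Khinchin [10]. Section II sets up the two-point function, Section III derives the formulas, and Section IV gives examples. The estimates are proved in the appendices.

## II. Ishibashi States and Defect Two-Point Function in General Codimension

Consider a unitary CFT with discrete spectrum on $\mathbb R\times\mathbb S^{d-1}$, with radial Hamiltonian $H$ and $K_\mu=P_\mu^\dagger$. The defect $\mathcal D$ wraps a great sphere $\mathbb S^p$ and preserves $\mathfrak{so}(p+1,1)\times\mathfrak{so}(d-p)$. We write

$$
a=p+1,\quad b=d-a,\quad r=\min(a,b),\quad k=d-2r,\quad \eta={\rm diag}(1_a,-1_b).
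$$

The state $|\mathcal D\rangle$ is invariant under $L=SO(a)\times SO(b)$ and is annihilated by $K_\mu-\eta_{\mu\nu}P_\nu$. The second condition determines all descendant components from the primary ones and removes the odd levels.

By the Cartan–Helgason theorem [9, Ch. V], the representations with an $L$-invariant vector have highest weights $\ell_1\ge\dots\ge\ell_r\ge0$, with all $\ell_i$ integers of equal parity. If $a=b$, then $\ell_r$ may have either sign. The invariant unit vector $v_\ell$ is unique up to a phase. Hence

$$
|\mathcal D\rangle=\sum_{\mathcal O}C_{\mathcal O}|\mathcal O\rangle\!\rangle, \tag{3}
$$

where the Ishibashi state $|\mathcal O\rangle\!\rangle$ has primary component $v_\ell$ (see [7,11]). For a scalar near a flat defect, this normalization means $\langle\mathcal O\rangle=C_{\mathcal O}/(2|x_\perp|)^{\Delta}$, as in [3].

Two copies of the defect, separated by a time $\tau>0$ and a rotation $R$, have the correlator

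$$
Z(\tau,R)=\langle\mathcal D|e^{-\tau H}R|\mathcal D\rangle=\sum_{\mathcal O}|C_{\mathcal O}|^2G_{\mathcal O},\qquad G_{\mathcal O}=\sum_{j\ge0}g_j(R)\,e^{-\tau(\Delta_{\mathcal O}+2j)}. \tag{4}
$$

We take $Z(\tau,1)$ to be finite. Unitarity gives $|g_j(R)|\le g_j(1)$, and $g_0=\phi_\ell\equiv\langle v_\ell|R|v_\ell\rangle$.

These are functions on the oriented Grassmannian $SO(d)/L$. Near the identity we write $R_X=\exp\left(\begin{smallmatrix}0&-X\\X^T&0\end{smallmatrix}\right)$, where $X$ is a real $a\times b$ matrix with singular values $\theta_i$. With the metric $|X|^2={\rm tr}X^TX$, the Grassmannian has volume

$$
\mathcal V=\frac{v_d}{v_av_b},\qquad v_n=\prod_{j=1}^{n-1}S_j,\qquad S_j={\rm vol}\,\mathbb S^j.
$$

Its Laplacian is minus the $SO(d)$ Casimir $\mathcal C$, whose eigenvalues are $\mathcal C_\ell=\sum_i\ell_i(\ell_i+d-2i)$.

We call $\mathcal D$ unoriented if $b\geq1$ and its state is invariant under the rotation by $\pi$ in the $(1,a+1)$ plane. This rotation multiplies $v_\ell$ by $(-1)^{\ell_1}$. We set $\chi_\ell=1+(-1)^{\ell_1}$ for unoriented defects and $\chi_\ell=1$ otherwise.

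### Casimir Equation

Let $J_i$ generate rotations in the $(i,a+i)$ plane. Put $R=e^{\omega\cdot J}$ with $\omega_i=i\theta_i$, and $x=(\tau,\omega_1,\dots,\omega_r)$. In the corresponding basis $e_0,\dots,e_r$, define the positive roots

$$
\Sigma_n=\{e_0,\ e_0\pm e_i\},\qquad \Sigma_c=\{e_i,\ e_i\pm e_j\ (i<j)\},\qquad \Sigma=\Sigma_n\cup\Sigma_c,
$$

with $i,j\geq1$. Short roots have multiplicity $m_\alpha=k$ and long roots have $m_\alpha=1$. The Casimir equation [7; 8, Sec. 3.1] is

$$
\Big[\partial_x^2+\sum_{\alpha\in\Sigma}m_\alpha\coth(\alpha\cdot x)\,\alpha\cdot\partial_x\Big]G=\big[\Delta(\Delta-d)+\mathcal C_\ell\big]G. \tag{5}
$$

The same operator built from $\omega$ and $\Sigma_c$ is $\mathcal C$. For either root system, conjugation by $\prod_\alpha(\sinh\alpha\cdot x)^{m_\alpha/2}$ gives the Calogero–Sutherland form [8]

$$
\partial^2-\sum_\alpha\frac{m_\alpha(m_\alpha-2)\,\alpha^2}{4\sinh^2\alpha\cdot x}-\Big(\frac12\sum_\alpha m_\alpha\alpha\Big)^2. \tag{6}
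$$

We perform this conjugation for $\Sigma$ and undo it for $\Sigma_c$. The two constants in (6) differ by $d^2/4$. The net factor is proportional to $e^{d\tau/2}\Omega$, where

$$
\Omega(\tau,R)=\prod_{\alpha\in\Sigma_n}(1-e^{-2\alpha\cdot x})^{m_\alpha/2}=\det(1-e^{-2\tau}U)^{1/2},\qquad U=\eta R\eta R^{-1}. \tag{7}
$$

Expanding $\Omega G=\sum_jf_j(R)e^{-\tau(\Delta+2j)}$, we find $f_0=\phi_\ell$ and

$$
\Big[4j\big(\Delta-\tfrac d2+j\big)+\mathcal C-\mathcal C_\ell\Big]f_j=\sum_{i=1}^jV_i\,f_{j-i},\qquad V_i=i\,(k^2-2\,{\rm tr}\,U^i). \tag{8}
$$

Thus $G\to e^{-\tau\Delta}\phi_\ell/\Omega$ when $\Delta\to\infty$ with everything else fixed. For $b=0$ this agrees with [3]. For $b=1$ the blocks are four-point blocks [7], and it agrees with [12].

### Input from the EFT

For small $\tau$ and $X$, the squared distance between the defects at $n\in\mathbb S^p$ is $\tau^2+|X^Tn|^2$. The Casimir energy term of the EFT [4,13] therefore contributes

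$$
W_0=\mathcal E\int_{\mathbb S^p}\frac{d^pn}{(\tau^2+|X^Tn|^2)^{p/2}}=\mathcal E\int_{\mathbb S^p}\frac{d^pn}{(\tau^2-\sum_i\omega_i^2n_i^2)^{p/2}} \tag{9}
$$

to $\log Z$. We take $\mathcal E>0$. Let $W$ be $W_0$ plus all corrections that do not vanish as $\tau\to0$, including anomaly logarithms. We need only that $W$ is $L$-invariant and $C^2$, that it is real for real $x$, and that uniformly

$$
Z=e^{W}(1+o(1)),\qquad \partial^m(W-W_0)=o(\tau^{-p-m})\quad(m=0,1,2). \tag{10}
$$

Our assumptions specify where this holds.

- **(A)** Equation (10) holds for real $X$ with $|X|\le\epsilon_0\tau$, for some $\epsilon_0>0$.
- **(B)** On the rest of the Grassmannian, $Z(\tau,R)/Z(\tau,1)$ vanishes uniformly, faster than any power of $\tau$. For an unoriented defect, the orientation-reversed copy of region (A) is excluded as well.
- **(C)** The sum (4) converges and (10) holds for real $x$ in a narrow cone around a given ray with $\tau>\omega_1>\dots>\omega_r>0$.

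Assumption (B) says that misaligned defects, which are close only along part of their extent, gain less Casimir energy than aligned ones. Formula (1) uses (A) and (B), which concern only real Euclidean configurations. The large spin formula uses only (C).

## III. Asymptotic Defect Structure Constants

### A. Fixed and Typical Spins

Define $\tau(\Delta)$ and $S(\Delta)$ by

$$
\Delta=-\partial_\tau W(\tau,0),\qquad S(\Delta)=W(\tau,0)+\tau\Delta.
$$

To leading order, $\Delta=p\,\mathcal ES_p\tau^{-p-1}$ and $S=(p+1)(\mathcal ES_p)^{\frac1{p+1}}(\Delta/p)^{\frac p{p+1}}$. Write $|\ell|=\sum_i|\ell_i|$. Our first result is the following.

*Assume (A) and (B), and fix $\varepsilon,M>0$. Then, as $\Delta\to\infty$,*

$$
\frac1{2\varepsilon\sigma}\sum_{\substack{\ell_{\mathcal O}=\ell\\ |\Delta_{\mathcal O}-\Delta|\le\varepsilon\sigma}}\frac{|C_{\mathcal O}|^2}{B_\ell(\Delta_{\mathcal O})}\longrightarrow1, \tag{11}
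$$

*uniformly over the allowed spins with $\chi_\ell\ne0$ and $|\ell|\le M\sigma$.*

To derive it, we first find the angular profile of $\Omega Z$. Invariance under $L$ forbids a term in $W$ linear in $X$. The average of $|X^Tn|^2$ over $\mathbb S^p$ is $|X|^2/(p+1)$. So (9) and (10) give, for $|X|\ll\tau$,

$$
\partial_\tau^2W(\tau,0)=\sigma^2(1+o(1)),\qquad W(\tau,X)-W(\tau,0)=-\tfrac12s^2|X|^2(1+o(1)).
$$

Throughout region (A), the real part of the last difference is at most $-cs^2|X|^2$ for some $c>0$, and $\Omega=O(\tau^{d/2})$. For $|X|$ of order $1/s$ we have $\Omega=(2\tau)^{d/2}(1+o(1))$, because $1/s\ll\tau$.

By dominated convergence and (B), $\Omega Z$ is therefore a Gaussian of width $1/s$, up to a vanishing relative error in $L^1$. An unoriented defect has two such peaks. The same Gaussian approximates the heat kernel of the Grassmannian at time $1/2s^2$. Using the spectral expansion of that kernel and the normalized Haar measure, we get

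$$
\Big\|\,\Omega Z-\mathcal N\sum_\ell\chi_\ell\dim_\ell e^{-\mathcal C_\ell/2s^2}\phi_\ell\Big\|_1=o(\mathcal N),\qquad \mathcal N(\tau)=\frac{(2\tau)^{d/2}}{\mathcal V}\Big(\frac{2\pi}{s^2}\Big)^{\frac{ab}2}e^{W(\tau,0)}. \tag{12}
$$

Next we remove the descendants. Define the generating function of primaries,

$$
Q=\sum_\ell Q_\ell(\tau)\,\phi_\ell,\qquad Q_\ell(\tau)=\sum_{\ell_{\mathcal O}=\ell}|C_{\mathcal O}|^2e^{-\tau\Delta_{\mathcal O}}.
$$

Approximating each block separately is not enough, because a single spin carries only a small fraction of $Z$ and the summed errors could exceed it. In Appendix B we prove instead that

$$
\big\|e^{-\mathcal C/\sigma^2}(\Omega Z-Q)\big\|_1=O(\tau^p)\,\mathcal N. \tag{13}
$$

The coefficient of $\phi_\ell$ in an $L$-invariant function $f$ is $\dim_\ell\int f\bar\phi_\ell$, which is at most $\dim_\ell\|f\|_1$ in modulus. Also $e^{\mathcal C_\ell/\sigma^2}$ is bounded for $|\ell|\le M\sigma$. Hence (12) and (13) give, uniformly in this range,

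$$
Q_\ell(\tau)=\dim_\ell\,\mathcal N(\tau)\,e^{-\mathcal C_\ell/2s^2}\,(\chi_\ell+o(1)). \tag{14}
$$

Finally, give each primary of spin $\ell$ the probability $|C_{\mathcal O}|^2e^{-\tau\Delta_{\mathcal O}}/Q_\ell(\tau)$, and set $y=(\Delta_{\mathcal O}-\Delta)/\sigma$. For fixed real $u$, (14) implies

$$
\mathbb E\,e^{uy}=e^{-u\Delta/\sigma}\,\frac{Q_\ell(\tau-u/\sigma)}{Q_\ell(\tau)}\longrightarrow e^{u^2/2}.
$$

Convergence of moment generating functions implies convergence in distribution [14], so $y$ becomes a standard Gaussian. On the other hand, $S'=\tau$ and $S''=-\sigma^{-2}(1+o(1))$ give, for bounded $y$,

$$
\frac{B_\ell(\Delta_{\mathcal O})\,e^{-\tau\Delta_{\mathcal O}}}{Q_\ell(\tau)}=\frac{e^{-y^2/2}}{\sqrt{2\pi}\,\sigma}(1+o(1)).
$$

The left side of (11) is thus $\frac{\sqrt{2\pi}}{2\varepsilon}\,\mathbb E\big[e^{y^2/2}\mathbf 1_{|y|\le\varepsilon}\big](1+o(1))$, which tends to 1. This holds along every admissible sequence $(\Delta,\ell)$, so the convergence is uniform and (11) is proved.

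For generic spins of order $s$, Weyl's dimension formula turns (1) into

$$
B_\ell(\Delta)\propto\chi_\ell\prod_{i<j}(\ell_i^2-\ell_j^2)\prod_i\ell_i^{\,k}\,e^{-\ell_i^2/2s^2}. \tag{15}
$$

Apart from the parity factor, this is the joint density of singular values of an $a\times b$ matrix with independent real Gaussian entries of variance $s^2$.

The assumptions do not imply (11) for any prescribed window of width $o(\sigma)$. To see this, take $b=0$ and any dimensions $\Delta_i\geq d$ with gaps $o(\sigma)$, and set $|C_i|^2=B_0(\Delta_i)(\Delta_{i+1}-\Delta_i)$. With the annulus blocks of [3], $Z$ is a Riemann sum for a Gaussian of width $\sigma$, so (A) holds. Yet the windows between neighboring $\Delta_i$ are empty. Finer windows require more input than (10).

### B. Spins of Order $\Delta$

The function $-\log(\tau^2-|z|^2)$ has a positive definite Hessian for $\tau>|z|$. Setting $z_i=n_i\omega_i$ in (9) shows that $W_0$ has one too, on the cone $|\omega_i|<\tau$. Moreover $W_0$ diverges at the boundary of this cone. So $W_0+\tau\Delta-\omega\cdot\ell$ has a unique minimum whenever $|\ell|<\Delta$.

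Since $W_0$ is symmetric under signed permutations of the $\omega_i$, the rays in (C) correspond to the directions with $\ell_1>\dots>\ell_r>0$ and $|\ell|<\Delta$. Near such a ray, define $x(\Delta,\ell)$ and $S(\Delta,\ell)$ by

$$
\Delta=-\partial_\tau W,\qquad \ell_i=\partial_{\omega_i}W,\qquad S(\Delta,\ell)=W+\tau\Delta-\omega\cdot\ell. \tag{16}
$$

The weighted density of primaries per unit $d\Delta\,d^r\ell$ is

$$
\mathcal B(\Delta,\ell)=\frac{\prod_{\alpha\in\Sigma}(2\alpha\cdot x)^{m_\alpha/2}}{h_\ell\,\sqrt{\det(2\pi W'')}}\;e^{S(\Delta,\ell)}, \tag{17}
$$

where $W''$ is the Hessian in $x$. The number $h_\ell$ is the squared overlap of $v_\ell$ with the unit highest weight vector. It is given by the Gindikin–Karpelevich formula [9, Ch. IV §6 and Ch. V §4],

$$
h_\ell=\frac{\mathbf c(\ell+\rho)}{\mathbf c(\rho)},\qquad \mathbf c(\lambda)=\prod_{\alpha\in\Sigma_c,\ m_\alpha>0}\frac{\Gamma(\alpha\cdot\lambda/\alpha^2)}{\Gamma(\alpha\cdot\lambda/\alpha^2+m_\alpha/2)},\qquad \rho_i=\frac d2-i. \tag{18}
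$$

Our second result is the following.

*Assume (C), fix $\varepsilon>0$, and let $x\to0$ along the given ray. Let $\mathsf W$ be the cube of half-side $\varepsilon\sigma$ centered at $(\Delta,\ell)$, where $\sigma^2=(p+1)\Delta/\tau$. Then*

$$
\frac1{{\rm vol}\,\mathsf W}\sum_{(\Delta_{\mathcal O},\ell_{\mathcal O})\in\mathsf W}\frac{|C_{\mathcal O}|^2}{\mathcal B(\Delta_{\mathcal O},\ell_{\mathcal O})}\longrightarrow1. \tag{19}
$$

Consider the normalized state proportional to $e^{-(\tau H-\omega\cdot J)/2}|\mathcal D\rangle$. We measure in it the conformal family $\mathcal O$, the level $n$, the $SO(d)$ representation $\ell'$ and the charges $J$. These observables commute. By (C) and the moment generating function argument above, $(H,J)$ is asymptotically Gaussian around $(\Delta,\ell)$. Its widths are of order $\sigma$, and the covariance of $(-H,J)$ is $W''$.

Appendix C establishes two facts. First, $n$ and $|\ell_{\mathcal O}-J|$ are $O(1/\tau)$ in probability. Since $1/\tau\ll\sigma$, the labels $(\Delta_{\mathcal O},\ell_{\mathcal O})$ have the same Gaussian limit. Second, for operators in $\mathsf W$ and a small fixed $\epsilon_1$, the block truncated to $j\le\epsilon_1\Delta$ is

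$$
G_{\mathcal O}^{\le}(x)=\frac{h_{\ell_{\mathcal O}}\,e^{-\tau\Delta_{\mathcal O}+\omega\cdot\ell_{\mathcal O}}}{\prod_{\alpha\in\Sigma}(1-e^{-2\alpha\cdot x})^{m_\alpha/2}}\,\big(1+O(\tau^p)\big). \tag{20}
$$

By the first fact, the truncation discards an event of vanishing probability. So the weights $|C_{\mathcal O}|^2G^\le_{\mathcal O}/Z$ converge to the Gaussian. Expanding $S$ to second order and using (20), we find that $\mathcal B\,G^\le_{\mathcal O}/Z$ is the density of that same Gaussian times $1+o(1)$, uniformly on $\mathsf W$. Summing the ratio of the two gives (19).

## IV. Examples

### A. Boundaries

For $p=d-1$ there is no spin, $\mathcal V=1$, and (B) is empty. Equation (1) becomes

$$
B_0(\Delta)=\frac{2^{\frac{d-1}2}\,\tau^{\frac{d+1}2}}{\sqrt{\pi d\Delta}}\,e^{S(\Delta)}.
$$

If $W=W_0$, then $\tau=((d-1)\mathcal ES_{d-1}/\Delta)^{1/d}$ and this is the formula of [3], including its prefactor. Equation (11) supplies its averaging window.

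Subleading terms in $W$ must be kept for the relative error to vanish. For example, a term $\gamma\log\tau$ multiplies $B_0$ by $\tau^\gamma$ and so changes the power of $\Delta$.

### B. Lines in $d=3$ and Surfaces in $d=4$

For a line in $d=3$ the Grassmannian is $\mathbb S^2$. If $W(\tau,0)=2\pi\mathcal E/\tau+w$ with constant $w$, then

$$
B_\ell(\Delta)=4\pi\chi_\ell\,e^w\,(2\ell+1)\,\frac{\mathcal E^{3/2}}{\Delta^3}\exp\left[\sqrt{8\pi\mathcal E\Delta}\left(1-\frac{\ell(\ell+1)}{2\Delta^2}\right)\right]. \tag{21}
$$

At large spin, $W_0=\frac{2\pi\mathcal E}{\tau}\,{}_2F_1(\frac12,\frac12;1;\omega^2/\tau^2)$. Its Legendre transform is

$$
\sqrt{8\pi\mathcal E\Delta}\,\Big(1-\frac{\ell^2}{2\Delta^2}-\frac{\ell^6}{4\Delta^6}+\dots\Big),
$$

which is the exponent found for all states in [4, Eq. (1.11)].

The two prefactors also check each other. For $\sigma\ll\ell\ll\Delta$ we have $\omega\simeq\ell/s^2$, $\det W''\simeq\sigma^2s^2$ and $h_\ell\simeq(\pi\ell)^{-1/2}$. The prefactor of (17) then reduces to that of (21), averaged over even and odd $\ell$.

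For a surface in $d=4$ we have $h_\ell=1/(\ell+1)$, and

$$
W_0=\frac{4\pi\mathcal E}{\tau\omega}\,{\rm artanh}\frac\omega\tau,\qquad \mathcal B(\Delta,\ell)=\frac{4(\ell+1)\,\tau\omega\sqrt{\tau^2-\omega^2}}{\pi\sqrt{\det W''}}\,e^{S(\Delta,\ell)}.
$$

### C. The Free Scalar Line

Take a free scalar in $d=4$ with $\langle\Phi(x)\Phi(0)\rangle=1/x^2$. Let $\mathcal D$ be $\exp(\zeta\oint\Phi)$ with $\zeta>0$, divided by its expectation value. Wick's theorem gives

$$
\begin{aligned}
\log Z&=\frac{\zeta^2}2\oint\!\!\oint\frac{d\varphi\,d\varphi'}{\cosh\tau-\cos\theta_1\cos\varphi\cos\varphi'-\cos\theta_2\sin\varphi\sin\varphi'}\\
&=\pi\zeta^2\oint\frac{d\varphi}{\sqrt{\sinh^2\tau+\sin^2\theta_1\cos^2\varphi+\sin^2\theta_2\sin^2\varphi}}.
\end{aligned}
$$

This is (9) with $\mathcal E=\pi\zeta^2$, $\tau\to\sinh\tau$ and $\theta_i\to\sin\theta_i$. Hence (A) and (C) hold with $W=W_0$.

Both sines vanish only for the aligned circle and its reversal. Outside the two copies of region (A), we thus have $\log Z\le(1-c)\log Z(\tau,1)$ for some $c>0$, which gives (B).

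So (11) and (19) hold here unconditionally. For even $\ell_1\ge|\ell_2|$,

$$
B_\ell(\Delta)=\frac{16\,(2\pi^2\zeta^2)^{9/4}}{\sqrt\pi}\,\frac{(\ell_1+1)^2-\ell_2^2}{\Delta^{19/4}}\exp\left[2\pi\zeta\sqrt{2\Delta}\left(1-\frac{\ell_1(\ell_1+2)+\ell_2^2}{2\Delta^2}\right)\right].
$$

## Appendix A: Bounds on descendants

In the appendices $\tau$ is small. The symbols $\lesssim$ and $\asymp$ hide constants independent of $\tau$, the operator and the level, and $c$ denotes a positive constant of this kind.

We say that a function on $SO(d)$ has degree at most $m$ if it contains only representations with $|\ell|\le m$. Degrees add under multiplication. Since $U$ is quadratic in $R$, the function $V_j$ has degree at most $2j$. Also $\|V_j\|_\infty\lesssim j$.

Consider one family with primary $(\Delta,\ell)$. The conformal Casimir is $H(H-d)+\mathcal C-N$, where $N=P\cdot K\ge0$. A descendant at level $n$ has spin $\ell'=\ell+\mu$, where $\mu$ is a weight of the $n$-th symmetric power of the vector. Thus $|\mu|\le n$ and $\mathcal C_{\ell'}-\mathcal C_\ell\ge-n(2\ell_1+d-2)$. On this descendant,

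$$
N=n(2\Delta+n-d)+\mathcal C_{\ell'}-\mathcal C_\ell\ \ge\ n\,(n+2\Delta-2\ell_1-2d+2). \tag{A1}
$$

For $n=2j$ this is also the eigenvalue of the operator on the left of (8). The unitarity bound $\Delta\ge\ell_1$ gives $N\ge n(n-2d)$ in every family.

For real $x$, take expectation values in the normalized state proportional to $e^{-(\tau H-\omega\cdot J)/2}|\mathcal O\rangle\!\rangle$. Comparing the algebraic and differential forms of the two Casimirs, and using $\sum_{\Sigma_n}m_\alpha\alpha=d\,e_0$, gives

$$
\begin{aligned}
\langle N\rangle&=\sum_{\alpha\in\Sigma_n}m_\alpha(1-\coth\alpha\cdot x)\,\alpha\cdot\partial\log G,\\
\langle\mathcal C-J^2\rangle&=\sum_{\alpha\in\Sigma_c}m_\alpha\coth(\alpha\cdot x)\,\alpha\cdot\partial\log G.
\end{aligned}\tag{A2}
$$

Summing over families gives the same identities for $|\mathcal D\rangle$, with $Z$ in place of $G$.

At $\omega=0$, let $\hat G(\tau)=e^{\tau\Delta}G(\tau,1)$, so that the mean level is $\bar n=-\partial_\tau\log\hat G$. From (A1), (A2) and $\langle n^2\rangle\geq\bar n^2$,

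$$
\bar n^2-2d\bar n\le\frac d\tau(\Delta+\bar n),\qquad\text{so}\qquad \bar n\le2d+\frac d\tau+\sqrt{\frac{d\Delta}\tau}.
$$

Integrating from $\tau/2$ to $\tau$ gives $\hat G(\tau/2)\lesssim e^{\sqrt{d\Delta\tau}}\hat G(\tau)$.

Now write $\Omega=\sum_j\Omega_je^{-2j\tau}$. The coefficient $\Omega_j$ has degree at most $2j$, so $f_j=\sum_i\Omega_ig_{j-i}$ contains only spins with $|\ell'-\ell|\le2j$. The absolute values of the Taylor coefficients of $\sqrt{1-z}$ sum to 2, so $\sum_j\|\Omega_j\|_\infty\le2^d$. Consequently, for any $m\le\infty$,

$$
\sum_{j\le m}\|f_j\|_\infty e^{-2j\tau}\le2^d\sum_{j\le m}g_j(1)e^{-2j\tau}. \tag{A3}
$$

Applying this at $\tau/2$ gives the tail bound

$$
\sum_{j>m}\|f_j\|_\infty e^{-2j\tau}\le 2^de^{-m\tau}\hat G(\tau/2)\lesssim e^{-m\tau+\sqrt{d\Delta\tau}}\,\hat G(\tau). \tag{A4}
$$

## Appendix B: Projection onto primaries

Here we prove (13). Fix $\tau$, and with it $\Delta\asymp\tau^{-1-p}$ and $\sigma\asymp\tau^{-1-p/2}$. Set

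$$
\Lambda=\tau^{-1-3p/4},\qquad \mathsf M=e^{-\mathcal C/\sigma^2}.
$$

Then $\sigma\ll\Lambda\ll\Delta$. The heat operator $\mathsf M$ is a contraction on $L^1$.

**Truncation.** For $t\ge\tau$, expand $\mathsf M(\Omega Z)(t)$ as a sum over pairs $(\mathcal O,j)$. Let $F^*(t)$ be the finite part with

$$
\Delta/2\le\Delta_{\mathcal O}\le2\Delta,\qquad |\ell_{\mathcal O}|\le4\Lambda,\qquad j\le\Lambda,
$$

and let $Q^*(t)$ be its $j=0$ part. We claim that the $L^1$ norms of all discarded terms sum to at most

$$
e^{-c\tau^{-p/2}}Z(\tau,1). \tag{B1}
$$

Each norm decreases with $t$, so it suffices to take $t=\tau$. There are three cases.

1. Suppose $\Delta_{\mathcal O}>2\Delta$, or else $\Delta_{\mathcal O}<\Delta/2$ and $j\le\Lambda$. By (A3), these terms are bounded by $2^d$ times the contribution to $Z(\tau,1)$ of energies outside $[3\Delta/4,2\Delta]$. That contribution is at most
$$
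e^{-2\epsilon\tau\Delta}Z(\tau-\epsilon\tau,1)+e^{3\epsilon\tau\Delta/4}Z(\tau+\epsilon\tau,1).
$$
For small fixed $\epsilon$, (A) bounds this by $e^{-c\tau^{-p}}Z(\tau,1)$.
2. Suppose $\Delta_{\mathcal O}\le2\Delta$ and $j>\Lambda$. Use (A4), with $\Lambda\tau=\tau^{-3p/4}$ and $\sqrt{\Delta\tau}\asymp\tau^{-p/2}$.
3. Suppose $|\ell_{\mathcal O}|>4\Lambda$ and $j\le\Lambda$. Then $f_j$ contains only spins with $|\ell'|>2\Lambda$, so
$$
\|\mathsf Mf_j\|_1\le\|\mathsf Mf_j\|_2\le e^{-c\Lambda^2/\sigma^2}\|f_j\|_\infty.
$$
Use (A3) and $\Lambda^2/\sigma^2\asymp\tau^{-p/2}$.

This proves (B1). The bound also covers $\mathsf MQ-Q^*$, which consists of discarded terms with $j=0$.

**Descendants as differential operators.** We now write $f_j=T_j\phi_\ell$ with an operator $T_j$ that does not depend on $\ell$. Let $\nabla_A$ be the invariant vector fields on $SO(d)$ for rotations in the coordinate planes, so that $\mathcal C=-\sum_A\nabla_A^2$.

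Along each such rotation, a function of degree at most $m$ is a trigonometric polynomial of degree at most $m$. Bernstein's inequality [15] therefore gives

$$
\|\nabla_Af\|_q\le m\|f\|_q,\qquad q=1,\infty. \tag{B2}
$$

Consider formal sums over words $w$ in the $\nabla_A$ and powers of $\Delta_{\mathcal O}^{-1}$, with the norm

$$
T=\sum_{w,m}u_{w,m}(R)\,\nabla_w\,\Delta_{\mathcal O}^{-m},\qquad \|T\|=\sum_{w,m}\|u_{w,m}\|_\infty(4\Lambda)^{|w|}(4/\Delta)^m,
$$

where $|w|$ is the length of the word. The commutator with $\mathcal C$ acts by

$$
{\rm ad}_{\mathcal C}(u\nabla_w)=(\mathcal Cu)\nabla_w-2\sum_A(\nabla_Au)\nabla_A\nabla_w.
$$

It preserves the sums whose coefficients have degree at most $2j$. By (B2), its norm on them is $\lesssim j\Lambda$ for $j\le\Lambda$. Define $T_0=1$ and

$$
T_j=\frac1{4j\Delta_{\mathcal O}}\sum_{m\ge0}\left(-\frac{4j(j-d/2)+{\rm ad}_{\mathcal C}}{4j\Delta_{\mathcal O}}\right)^m\ \sum_{i=1}^jV_i\,T_{j-i}. \tag{B3}
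$$

The series converges because its ratio is $O(\Lambda/\Delta)$.

Since $(\mathcal C-\mathcal C_\ell)T\phi_\ell=({\rm ad}_{\mathcal C}T)\phi_\ell$, the functions $T_j\phi_\ell$ solve (8). They contain only spins with $|\ell'-\ell|\le2j$. For the retained primaries, the left side of (8) is invertible on these spins by (A1). Hence $f_j=T_j\phi_\ell$.

Using $\|V_i\|_\infty\lesssim j$ for $i\le j$ in (B3), we get $\|T_j\|\lesssim\Delta^{-1}\sum_{i=1}^j\|T_{j-i}\|$. The finite sum $\Theta=\sum_{1\le j\le\Lambda}\|T_j\|e^{-j\tau}$ thus obeys $\Theta\lesssim(1+\Theta)/(\Delta\tau)$, so $\Theta\lesssim\tau^p$.

To include the heat operator, write $\mathsf MT_j=\tilde T_j\mathsf M$ with $\tilde T_j=e^{-{\rm ad}_{\mathcal C}/\sigma^2}T_j$. Because $\Lambda/\sigma^2\ll\tau$, we have $\|\tilde T_j\|\le e^{j\tau}\|T_j\|$. Therefore

$$
F^*(t)-Q^*(t)=\sum_{1\le j\le\Lambda}e^{-2jt}\,\tilde T_jQ^*(t),\qquad \sum_{1\le j\le\Lambda}e^{-2j\tau}\|\tilde T_j\|\lesssim\tau^p. \tag{B4}
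$$

**Inversion.** In (B4), $\Delta_{\mathcal O}^{-1}$ acts on $Q^*$ as $\int_t^\infty dt'$. We use the norm

$$
\|Y\|_*=\sup_{t\ge\tau}e^{(t-\tau)\Delta/4}\|Y(t)\|_1,
$$

in which this integration is bounded by $4/\Delta$. By (B2), each $\nabla_A$ acting on $Q^*$ is bounded by $4\Lambda$. So (B4) gives $\|F^*-Q^*\|_*\lesssim\tau^p\|Q^*\|_*$. Since $\|Q^*\|_*$ is finite, the triangle inequality yields

$$
\|F^*-Q^*\|_*\lesssim\tau^p\|F^*\|_*. \tag{B5}
$$

It remains to bound $\|F^*\|_*$. Note that $Z(\tau,1)/\mathcal N(\tau)$ grows only as a power of $1/\tau$.

- For $(t-\tau)\Delta\le\tau^{-p/4}$, equation (12) gives $\|\Omega Z(t)\|_1\lesssim\mathcal N(t)\lesssim e^{-(t-\tau)\Delta/2}\mathcal N(\tau)$. The error (B1) remains negligible after multiplication by the weight.
- For larger $t$, (A3) and $\Delta_{\mathcal O}\ge\Delta/2$ give $\|F^*(t)\|_1\le2^de^{-(t-\tau)\Delta/2}Z(\tau,1)$. With the weight, this is at most $2^de^{-\tau^{-p/4}/4}Z(\tau,1)$.

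Hence $\|F^*\|_*\lesssim\mathcal N(\tau)$. Evaluating (B5) at $t=\tau$ and restoring the terms in (B1) proves (13).

## Appendix C: Defect blocks at large spin

We prove the two facts used in Section III B. On the given ray, $\alpha\cdot x\asymp\tau$ for all $\alpha\in\Sigma$. Also $\alpha\cdot\ell\asymp\Delta$ for all $\alpha\in\Sigma_c$, and $\Delta-\ell_1\asymp\Delta$.

**Typical states are close to their primaries.** Convexity of $\log Z$ and (C) give $\partial\log Z=O(\Delta)$. By (A2), the non-negative variables $N$ and $\mathcal C_{\ell'}-J^2$ have means $O(\Delta/\tau)$. By Markov's inequality they are of this order in probability.

The vector $\ell'-J$ is a non-negative combination of roots in $\Sigma_c$, and $J=\ell+O(\sigma)$ in probability. So with probability tending to one,

$$
\mathcal C_{\ell'}-J^2\ge\ell'^2-J^2\ge2J\cdot(\ell'-J)\ge c\Delta\,|\ell'-J|.
$$

This gives $|\ell'-J|=O(1/\tau)$.

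Next, $N\ge n(n-2d)$ gives $n=O(\sigma)$. Therefore $\Delta_{\mathcal O}-\ell_{\mathcal O,1}\ge H-\ell'_1-2n\ge c\Delta$, and (A1) improves to $N\ge cn\Delta$. We conclude that $n=O(1/\tau)$, and that $|\ell_{\mathcal O}-J|\le n+|\ell'-J|=O(1/\tau)$.

**The angular function.** From now on $(\Delta,\ell)$ denotes an operator in $\mathsf W$. For a series $f=\sum_Jf_Je^{J\cdot\omega}$, define the submultiplicative norm $|f|_\omega=\sum_J|f_J|e^{J\cdot\omega}$. Put $\Omega_c=\prod_{\Sigma_c}(1-e^{-2\alpha\cdot\omega})^{m_\alpha/2}$ and expand

$$
\Omega_c\phi_\ell=h_\ell\,e^{\ell\cdot\omega}\sum_\mu\gamma_\mu e^{-\mu\cdot\omega},\qquad\gamma_0=1,
$$

where $\mu$ runs over non-negative integer combinations of $\Sigma_c$. Equation (6) for $\Sigma_c$ gives

$$
\big[\mu^2-2\mu\cdot(\ell+\rho)\big]\gamma_\mu=\sum_{\alpha\in\Sigma_c}m_\alpha(m_\alpha-2)\,\alpha^2\sum_{i\ge1}i\,\gamma_{\mu-2i\alpha}.
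$$

Here $\mu\cdot\omega\asymp\tau|\mu|$, and only $i\lesssim|\mu|$ contribute. For $0<\mu\cdot\omega\le\epsilon_1\Delta\tau$ with $\epsilon_1$ small, the bracket has modulus at least $c\Delta|\mu|$. Hence

$$
|\gamma_\mu|\lesssim\Delta^{-1}\sum_{\alpha,i}|\gamma_{\mu-2i\alpha}|.
$$

As for $\Theta$ in Appendix B, the sum of $|\gamma_\mu|e^{-\mu\cdot\omega}$ over this range is $O(1/\Delta\tau)=O(\tau^p)$.

For the remaining $\mu$, note that the coefficients of $\phi_\ell$ are non-negative with sum 1, and those of $\Omega_c$ are absolutely summable. These terms thus contribute $\lesssim e^{-\epsilon_1\Delta\tau}/h_\ell$. By (18), $1/h_\ell$ grows only polynomially. We obtain

$$
\big|\Omega_c\phi_\ell-h_\ell e^{\ell\cdot\omega}\big|_\omega\lesssim\tau^p\,h_\ell e^{\ell\cdot\omega}. \tag{C1}
$$

The same bound holds uniformly for all spins with $|\ell'-\ell|\le3\epsilon_1\Delta$. For any combination $f=\sum z_{\ell'}\phi_{\ell'}$ of these, the triangle inequality gives

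$$
|\Omega_cf|_\omega=(1+O(\tau^p))\sum_{\ell'}|z_{\ell'}|\,h_{\ell'}\,e^{\ell'\cdot\omega}. \tag{C2}
$$

**The descendants.** For the levels kept in $G^\le$, both sides of (8) are combinations of this kind. By (A1), the operator on the left multiplies each $z_{\ell'}$ by at least $cj\Delta$. On the right, $|V_i|_\omega\lesssim i\,e^{2i\omega_1}$.

Set $\tau'=(\tau+\omega_1)/2$ and $y_j=|\Omega_cf_j|_\omega\,e^{-2j\tau'}$. Then (C2) gives

$$
y_j\lesssim\frac1\Delta\sum_{i=1}^je^{-i(\tau-\omega_1)}y_{j-i},\qquad\text{so}\qquad\sum_{1\le j\le\epsilon_1\Delta}y_j\lesssim\tau^py_0.
$$

Together with (C1) and $\tau>\tau'$, this shows that

$$
\Omega^{-1}\sum_{j\le\epsilon_1\Delta}f_je^{-2j\tau}=\frac{h_\ell\,e^{\ell\cdot\omega}}{\Omega\,\Omega_c}\,(1+O(\tau^p)). \tag{C3}
$$

The left side differs from $e^{\tau\Delta}G^\le$ only by terms of order higher than $\epsilon_1\Delta$ in $e^{-2\tau}$. The series for $\Omega^{-1}$ has positive coefficients, so these terms sum to at most

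$$
e^{-2\epsilon_1\Delta(\tau-\tau')}\,\frac{\sum_jy_j}{\Omega(\tau',\omega)\,\Omega_c}.
$$

Since $\Omega(\tau',\omega)\asymp\Omega(\tau,\omega)$, this is exponentially small compared with (C3). This proves (20).

## References

[1] J. L. Cardy, Nucl. Phys. B **270**, 186 (1986).

[2] N. Benjamin, J. Lee, H. Ooguri and D. Simmons-Duffin, *Universal Asymptotics for High Energy CFT Data*, arXiv:2306.08031.

[3] O. Diatlyk, H. Khanchandani, F. K. Popov and Y. Wang, *Effective Field Theory of Conformal Boundaries*, arXiv:2406.01550.

[4] P. Kravchuk, A. Radcliffe and R. Sinha, *Effective theory for fusion of conformal defects*, arXiv:2406.04561.

[5] L. Bianchi, A. Cavaglià, A. D. Gutiérrez, S. R. Kousvos and M. Meineri, *Cusped Defects: Cusp Operator Expansion, Conformal Properties and Bootstrap Applications*, arXiv:2609.04035.

[6] B. Mukhametzhanov and A. Zhiboedov, *Modular invariance, Tauberian theorems and microcanonical entropy*, arXiv:1904.06359.

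[7] A. Gadde, *Conformal constraints on defects*, arXiv:1602.06354.

[8] M. Isachenkov, P. Liendo, Y. Linke and V. Schomerus, *Calogero-Sutherland Approach to Defect Blocks*, arXiv:1806.09703.

[9] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).

[10] A. I. Khinchin, *Mathematical Foundations of Statistical Mechanics* (Dover, 1949).

[11] Y. Nakayama and H. Ooguri, *Bulk Locality and Boundary Creating Operators*, arXiv:1507.04130.

[12] F. Kos, D. Poland and D. Simmons-Duffin, *Bootstrapping the O(N) Vector Models*, arXiv:1307.6856.

[13] O. Diatlyk, H. Khanchandani, F. K. Popov and Y. Wang, *Defect Fusion and Casimir Energy in Higher Dimensions*, arXiv:2404.05815.

[14] J. H. Curtiss, Ann. Math. Statist. **13**, 430 (1942).

[15] A. Zygmund, *Trigonometric Series*, Vol. II, Ch. X (Cambridge University Press, 1959).
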